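\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Radicals and the capitulation of minus classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11 R 29; Secondary 11 R 21, 11 R 18}

\begin{document}

\begin{abstract}
We derive Lemmermeyer's criterion for the capitulation of minus
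classes in cyclic extensions of CM-fields from Kummer theory and
Kronecker's theorem on roots of unity, without cohomology. The same
argument gives a generator and the order of the minus capitulation
kernel in every cyclic extension of odd prime power degree. We add
short proofs of his theorems on $2$-ranks and on ramified extensions
of degree $p$.
\end{abstract}

\maketitle

Our main object is Theorem 2 of \cite{L2}, which is proved in Section
\ref{S1} for degree $p$ and in Section \ref{S2} for higher degree.
The last two sections treat the other three theorems of that paper.
No result of \cite{L2} is used in the proofs.

\section{Capitulation in Prime Degree}\label{S1}

Let $L/k$ be an extension of CM-fields. Ideals are fractional, $j$ is
the map on class groups given by extending ideals, $\Cl^-(k)$ is the
kernel of the norm from $\Cl(k)$ to the class group of the maximal real
subfield $k^+$, and $\kappa^-_{L/k} = \Cl^-(k) \cap \ker j$.
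A bar denotes complex conjugation; thus $\ov c = c^{-1}$ for
$c \in \Cl^-(k)$. On a CM-field, conjugation commutes with all
automorphisms and all embeddings into $\C$. By {\sc Kronecker}'s
theorem \cite[Lemma 1.6]{Wa}, an algebraic integer whose conjugates
all have absolute value $1$ is a root of unity. Therefore
\begin{equation}\label{Kr}
 \text{a unit $u$ of a CM-field with $u \ov u = 1$ is a root of unity.}
\end{equation}

Suppose now that $L/k$ is cyclic of odd prime degree $p$, with group
$\la \sigma \ra$ and norm $N$. If $\zeta_p \in L$, then
$\zeta_p \in k$, because $(k(\zeta_p):k) < p$. By a {\em radical} we
mean an element $\theta \in L \setminus k$ with $\theta^p \in k$;
equivalently, $\theta^{\sigma-1}$ is a primitive $p$-th root of unity.
Kummer theory says that radicals exist if and only if $\zeta_p \in k$,
and that any two of them are related by
\begin{equation}\label{Ku}
 \theta' = x\theta^i, \qquad x \in k^\times, \quad p \nmid i.
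\end{equation}
The extension is {\em essentially ramified} if there is a radical
$\theta$ for which $\theta^p\OO_k$ is not the $p$-th power of an ideal
of $k$; by \eqref{Ku}, the choice of $\theta$ does not matter.

Sufficient conditions for $\kappa^-_{L/k} = 1$ go back to
{\sc Moriya}, {\sc Greenberg} and {\sc Kida} (see \cite[\S 3]{L2}, and
also {\sc Jaulent}'s survey \cite{Jau}). The complete answer is due to
{\sc Lemmermeyer} \cite[Theorem 2]{L2}:

\begin{thm}\label{Main}
For a cyclic extension $L/k$ of CM-fields of odd prime degree $p$,
the group $\kappa^-_{L/k}$ is trivial in exactly the following cases:
\begin{enumerate}
\item[i)] $\zeta_p \notin k$;
\item[ii)] $\zeta_p \in k$, and $L = k(\zeta_{p^n})$ with $n \ge 2$;
\item[iii)] $\zeta_p \in k$, and $L/k$ is essentially ramified.
\end{enumerate}
Otherwise $L = k(\sqrt[p]{\beta}\,)$ with $\beta\OO_k = \fb^p$, and
$\kappa^-_{L/k} = \la [\fb] \ra$ has order $p$.
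\end{thm}

\begin{proof}
Call an ideal $\fb$ of $k$ a {\em Kummer ideal} if
$\fb\OO_L = \theta\OO_L$, or equivalently $\fb^p = \theta^p\OO_k$,
for some radical $\theta$. Such ideals exist precisely when i) and
iii) both fail. By \eqref{Ku} their classes all generate the same
group, of order $1$ or $p$. So the theorem follows from two claims.

\smallskip
(A) {\em If $1 \ne c \in \kappa^-_{L/k}$, then $\la c \ra$ is
generated by the class of a Kummer ideal.}

Write $c = [\fa]$ and $\fa\OO_L = \alpha\OO_L$; taking norms gives
$c^p = 1$. Since $\alpha^{\sigma-1}$ is a unit, \eqref{Kr} shows that
$$ \zeta = (\alpha/\ov\alpha)^{\sigma-1} $$
is a root of unity, and clearly $N\zeta = 1$. A root of unity
$\eta \in L$ of order $p^2$ either lies in $k$ or has minimal
polynomial $X^p - \eta^p$, so $N\eta = \eta^p \ne 1$. Hence no power
of $\zeta$ has order $p^2$, and $\zeta^{mp} = 1$ for some $m$ prime to
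$p$. This means that $\theta = (\alpha/\ov\alpha)^m$ satisfies
$\theta^p \in k$. Now $\theta\OO_L = \fb\OO_L$ for
$\fb = (\fa/\ov\fa)^m$, and $[\fb] = c^{2m}$ generates $\la c \ra$.
As $\fb$ is not principal, $\theta \notin k$, so $\theta$ is a radical.

\smallskip
(B) {\em The class of a Kummer ideal $\fb$ lies in $\kappa^-_{L/k}$,
and it is trivial if and only if {\rm ii)} holds.}

Let $\fb\OO_L = \theta\OO_L$ with a radical $\theta$, and put
$\omega = \theta^{\sigma-1}$. Then
$$ (\theta\ov\theta)^{\sigma-1} = 1, \qquad
   (\theta/\ov\theta)^{\sigma-1} = \omega^2. $$
By the first equation, $\fb\ov\fb$ is generated by
$\theta\ov\theta \in k^+$, so $[\fb] \in \kappa^-_{L/k}$. By the
second, $\theta/\ov\theta$ is a radical. If $\fb$ is principal, we may
divide $\theta$ by a generator and assume that $\theta$ is a unit.
Then the radical $\theta/\ov\theta$ is a root of unity by \eqref{Kr}.
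Raising it to a suitable exponent prime to $p$ gives a radical of
$p$-power order, whence ii). Conversely, if ii) holds, a $p$-power
root of unity of least order in $L \setminus k$ is a radical. Then
$\OO_k$ is a Kummer ideal, and so $[\fb] = 1$.
\end{proof}

\begin{rem}
The proof in \cite{L2} embeds the capitulation kernel into a Tate
cohomology group of the units, shows that cohomology commutes with
taking eigenspaces, and identifies the minus part. It then treats the
three cases in turn. The converse needs the Galois-theoretic condition
$\beta\ov\beta \in k^{\times p}$ and the splitting of the square of a
unit into a real unit and a root of unity. These steps are not needed
above, and the bound $\#\kappa^-_{L/k} \le p$ is a consequence rather
than a prerequisite.

The passage from $\alpha$ to $\alpha/\ov\alpha$ is classical; see
\cite[Prop.~13.26]{Wa} for cyclotomic $\Z_p$-extensions, and
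{\sc Schoof} and {\sc Washington} \cite[\S 4]{SW} for abelian fields.
A radical generator also occurs in case iii) of {\sc Lemmermeyer}'s
proof, where it is supplied by cohomology, and he treats the quadratic
extension $k/k^+$ by a related elementary method in
\cite[Theorem 1]{L1}. The saving here comes from constructing the
radical directly and reading both implications off it.
\end{rem}

\noindent{\bf Example.}
Take $k = \Q(\sqrt{-3},\sqrt{-23}\,)$, $\beta = (3+\sqrt{-23}\,)/2$,
$\theta^3 = \beta$ and $L = k(\theta)$. From $\beta\ov\beta = 8$ and
$\beta + \ov\beta = 3$ we get $\beta\OO_k = (2,\beta)^3$. The number
$\theta + 2/\theta$ is a root of the irreducible polynomial
$X^3 - 6X - 3$ of discriminant $621$. Thus $L$ is the compositum of
$k$ and a totally real non-normal cubic field. It is a CM-field and is
not abelian over $\Q$, which excludes ii). Hence $\kappa^-_{L/k}$ has
order $3$ and is generated by the class of $(2,\beta)$.

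\section{Cyclic Extensions of Prime Power Degree}\label{S2}

The statement in \cite{L2} speaks of cyclic $p$-extensions, although
the definition of essential ramification, the proof, and the
conclusion $L = k(\sqrt[p]{\beta}\,)$ given there refer to degree $p$.
We now show how iii) and that conclusion extend to any cyclic extension
$L/k$ of CM-fields of degree $q = p^r > 1$, with $p$ odd. We keep the
notation $\sigma$ and $N$.

Let $\mu_F$ be the group of $p$-power roots of unity in a field $F$,
and put
$$ d = (\mu_L:\mu_k), \qquad
   f = \gcd\big((L:k(\mu_L)),\ \#\mu_k\big). $$
Note that $f = 1$ if and only if i) or ii) holds. Since $\sigma$ has
$p$-power order, it acts on $\mu_L$ as the $a$-th power map for an
integer $a > 1$ with $a \equiv 1 \bmod p$. As $p$ is odd, the integers
$(a^i-1)/(a-1)$ and $i$ are divisible by the same power of $p$ for all
$i \ge 1$. Hence $\sigma^i$ fixes $\mu_L$ if and only if
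$\#\mu_L \mid (a-1)i$, that is, $d \mid i$; so $(k(\mu_L):k) = d$.
The case $i = q$ shows that the kernel of $N$ on $\mu_L$ has order
$\gcd(q,\#\mu_L) = df$. Let $\omega$ generate this kernel. Its subgroup
$\mu_L^{\sigma-1}$ has order $d$, and therefore
\begin{equation}\label{Mu}
 \mu_L^{\sigma-1} = \la \omega^f \ra.
\end{equation}
By {\sc Hilbert}'s Theorem 90 and \eqref{Mu} there are
$\theta \in L^\times$, $\xi \in \mu_L$ and $\beta \in k^\times$ with
$$ \theta^{\sigma-1} = \omega, \qquad \theta^f = \xi\beta. $$

\begin{thm}\label{Gen}
Let $t$ be the largest divisor of $f$ such that $\beta\OO_k = \fb^t$
for an ideal $\fb$ of $k$. Then $\kappa^-_{L/k} = \la [\fb] \ra$,
and this group has order $t$.
\end{thm}

\begin{proof}
Put $s = f/t$, so that $\fb\OO_L = \theta^s\OO_L$. Since $\sigma$
fixes $\theta\ov\theta$, we have $[\fb] \in \kappa^-_{L/k}$.
The integers $i$ for which $\theta^i\OO_L$ is extended from $k$ form a
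group containing $s$, and by the maximality of $t$ this group is $s\Z$.

Let $c \in \kappa^-_{L/k}$; then $c^q = 1$. Define $\fa$, $\alpha$ and
$\zeta$ as in (A), and choose $m$ prime to $p$ with
$\zeta^m \in \mu_L$. As $N\zeta = 1$, we can write
$\zeta^m = \omega^i$, and then
$(\alpha/\ov\alpha)^m \in k^\times\theta^i$. This element generates
$(\fa/\ov\fa)^m\OO_L$, so $s \mid i$ and $c^{2m} = [\fb]^{i/s}$.
Thus $c \in \la [\fb] \ra$.

Finally $\fb^t$ is principal. If $\fb^i = x\OO_k$, then
$u = \theta^{si}/x$ is a unit, and by \eqref{Kr} we have
$(u/\ov u)^m \in \mu_L$ for some $m$ prime to $p$. Applying $\sigma-1$
gives $\omega^{2msi} \in \mu_L^{\sigma-1}$. By \eqref{Mu} we get
$f \mid 2msi$, that is, $t \mid i$.
\end{proof}

\begin{cor}
In any degree $p^r$, we have $\kappa^-_{L/k} = 1$ if and only if
{\rm i)} holds, {\rm ii)} holds, or $\beta\OO_k$ is not the $p$-th
power of an ideal.
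\end{cor}

\begin{proof}
In cases i) and ii) we have $t = f = 1$. Otherwise $p \mid f$, and
$t > 1$ if and only if $\beta\OO_k$ is a $p$-th power.
\end{proof}

If $q = p$ and i) and ii) fail, then $f = p$ and $\xi \in k$, so that
$\theta$ is a radical and the last condition is exactly iii).

\section{Morishima's Theorem}

The next result contains the generalization of a theorem of
{\sc Morishima} given in \cite[Theorem 1]{L2}. There it is deduced
from {\sc Jehne}'s lower bound for the rank of a relative class group.
We use \eqref{Kr} instead, and obtain explicit independent classes.
Applying \eqref{Kr} to ambiguous principal ideals is a standard device
(compare \cite[\S 2]{L1}), and {\sc Schmidt} \cite{Sch} has
constructed explicit subgroups of class groups of CM-fields by an
elementary descent of generators to subfields.

\begin{thm}
Let $k$ be a CM-field, and let $\fp$ be a principal prime ideal of
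$k^+$ that ramifies in $k$. Let $K^+/k^+$ be abelian of degree $n$ and
unramified at all places. Then the class group of $K = kK^+$ has a
subgroup isomorphic to $(\Z/2\Z)^{n-1}$.
\end{thm}

\begin{proof}
The field $K$ is a CM-field with maximal real subfield $K^+$. By the
decomposition law of class field theory, a principal prime splits
completely in an unramified abelian extension. Hence
$\fp\OO_K = \fP_1^2 \cdots \fP_n^2$, where the $\fP_i$ are ramified
over $K^+$ and are permuted transitively by $\Gal(K/k)$. Their classes
in $C = \Cl(K)/\Cl(K^+)^j$ are killed by $2$. A relation among them
has the form
$$ \alpha\OO_K = \fa \prod_{\fP \in S} \fP, \qquad
   S \subseteq \{\fP_1, \ldots, \fP_n\}, $$
with $\fa$ extended from $K^+$. By \eqref{Kr},
$\zeta = \alpha/\ov\alpha$ is a root of unity. The roots of unity of
$K$ form a cyclic group of even order, so each $\tau \in \Gal(K/k)$
acts on them by an odd exponent. Thus
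$\zeta^{\tau-1} = \xi^2 = \xi/\ov\xi$ for a root of unity $\xi \in K$.
Then $\alpha^{\tau-1}/\xi$ lies in $K^+$, and so has even valuation at
every $\fP_i$. This says that $S^\tau = S$. By transitivity, $S$ is
empty or contains all $n$ primes. Consequently
$\fP_1, \ldots, \fP_{n-1}$ generate a subgroup $(\Z/2\Z)^{n-1}$ of $C$,
and the $2$-rank of $\Cl(K)$ is at least that of its quotient $C$.
\end{proof}

\section{Class Groups in Ramified Extensions}

Let $K/k$ be a ramified cyclic extension of number fields of prime
degree $p$, with group $\la \sigma \ra$. Write $\Cl_p$ for the
$p$-class group, and let $p^\gamma$ be the order of the capitulation
kernel; as this kernel is killed by $p$, its rank is $\gamma$.
The two parts of the following result are Theorems 3 and 4 of
\cite{L2}, where the case $\gamma = 0$ of a) is attributed to
{\sc Tateyama}. Expanding the algebraic norm in powers of $\sigma-1$
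is a well-known method, used in \cite{L2} and systematically by
{\sc Gras} \cite{Gr}. We show that it suffices without {\sc Inaba}'s
structure theory or a count of ambiguous classes.

\begin{thm}
Each of the following conditions implies $\Cl_p(k)^j = \Cl_p(K)^p$:
\begin{enumerate}
\item[a)] $(\Cl_p(K):\Cl_p(k)^j) \le p^{p-2+\gamma}$;
\item[b)] $p \ge 3$ and $\rank \Cl_p(k)^j = \rank \Cl_p(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $M = \Cl_p(K)$ additively, and put $T = \sigma - 1$ and
$\nu = 1 + \sigma + \ldots + \sigma^{p-1}$. Since $K/k$ is ramified of
prime degree, the norm $N: M \to \Cl_p(k)$ is onto
\cite[Theorem 10.1]{Wa}, so $\nu M = \Cl_p(k)^j$. The binomial theorem
gives $T^p \in p\Z[\sigma]$ and
$$ \nu = pu + T^{p-1}, \qquad u \in 1 + T\Z[T]. $$
Thus $T$ is nilpotent on $M$ and $u$ is an automorphism of $M$.
To obtain $\nu M = pM$, it is enough to show that $T^{p-1}M = 0$.

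a) The group $TM$ lies in $\ker N$, which has order
$\# M/\#\Cl_p(k) \le p^{p-2}$. The chain
$TM \supseteq T^2M \supseteq \ldots$ decreases strictly until it
reaches $0$, so $T^{p-1}M = 0$.

b) The equality of ranks means that $\nu M$ contains all elements of
order $p$, so $T$ kills them. If $p^2x = 0$, then $pTx = T(px) = 0$,
hence $T^2x = 0$ and $\nu x = u(px)$. Therefore $\ker\nu$ has no
element of order $p^2$. It follows that $TM \subseteq \ker\nu$ is
killed by $p$, hence by $T$. So $T^2M = 0$, which suffices because
$p \ge 3$.
\end{proof}

\end{document}
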